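\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=15.9cm,textheight=23.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Lie}{{\rm Lie}}

\begin{document}

\begin{center}
{\Large\bf The holographic Higgs branch of $\cN=2$ SYM:\\[4pt]
all orders in $\alpha'$ and four-derivative terms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Higgs branch of the finite Sp($N$) $\cN=2$ gauge theory is described holographically by instantons on D7-branes wrapping AdS$_5\times S^3$. Guralnik, Kovacs and Kulik showed that this gives the correct metric through order $\alpha'^2$, provided certain unknown curvature and five-form couplings cancel. We extend their result to all orders in $\alpha'$. For the symmetrised trace action this is a direct computation. For general couplings we assume only that the corrections respect the superconformal symmetry of the background and can be treated perturbatively. The result then follows from a rigidity theorem, which we prove: the instanton moduli space has no non-trivial formal deformation as a hyper-K\"ahler cone. In the second part we go beyond the metric and compute the bosonic four-derivative action at strong coupling, for every instanton number. It is generated by a single function on the Higgs branch, the integral of a dilogarithm against the instanton density, which we also express in terms of ADHM data. The resulting dilaton coupling reproduces the $a$-anomaly at every point of the moduli space, and the symmetrised trace action does not correct it at any order.
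\end{abstract}

\section{Introduction}

Moduli spaces of vacua provide some of the most precise tests of the AdS/CFT correspondence \cite{Mal}, because their low energy effective actions can be studied on both sides of the duality. On a Coulomb branch the holographic effective action is that of a probe D3-brane. On a Higgs branch the D3-branes are dissolved in flavour branes, where they appear as instantons \cite{WD}. The effective action must then be extracted from a non-abelian gauge theory in higher dimensions. In this article we study its terms with two and with four derivatives.

We work with the $\cN=2$ Sp($N$) theory with one anti-symmetric and four fundamental hypermultiplets. Its dual is an orientifold of AdS$_5\times S^5$ with an SO(8) gauge field on AdS$_5\times S^3$ \cite{FS}. Guralnik, Kovacs and Kulik \cite{GKK} observed that flat space instantons solve the leading equations of motion of this gauge field, and that their moduli space metric is the metric of the Higgs branch. In the field theory this metric is not renormalised \cite{APS}, so they argued that both statements should survive all $\alpha'$ corrections. They verified this for the $F^4$ terms of order $\alpha'^2$, assuming that the couplings of $F^2$ to the curvature and five-form add up to zero.

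Later work used this description to study rolling vacua \cite{Gur} and meson spectra \cite{EGG,ARR}. Are\'an, Ramallo and Rodr\'\i guez-G\'omez \cite{ARR} showed that static instantons solve the equations of the full symmetrised trace Born--Infeld action \cite{Tse}, as they do in flat space \cite{Bre}. To our knowledge the metric has not been derived from the D7-branes beyond order $\alpha'^2$, and the four-derivative action has not been computed.

Our first result is that the moduli space and its metric are uncorrected to all orders. We show this explicitly for the symmetrised trace action. The remaining terms contain commutators, derivatives, the curvature and the five-form, and most of them are unknown. We treat them together, under two assumptions stated in section \ref{general}: they preserve the symmetries of the background, and the moduli space approximation exists at each order. No information about individual couplings, and no input from the gauge theory, is used. The symmetries imply only that the corrected moduli space is a hyper-K\"ahler cone, and locally such cones depend on arbitrary functions. The main step is to prove that on the instanton moduli space every formal deformation of this kind is a change of coordinates, however singular it becomes near small instantons.

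Our second result is the next term in the derivative expansion. We find that at leading order in large $N$ and large 't Hooft coupling all bosonic four-derivative couplings are fourth derivatives of the function
\be
\cK(\phi)=\frac{N}{16\pi^2}\int d^4X\; q(X;\phi)\,\ell\!\left(-\frac{X^2}{z^2}\right),
\qquad
\ell(t)={\rm Li}_2(t)+\Big(1-\frac1t\Big)\log(1-t)-1 .
\label{K}
\ee
Here $\phi$ are the moduli, $q$ is the instanton number density, and $z$ is the distance of the undissolved D3-branes from the D7-branes, which serves as an infrared regulator. The formula holds for any instanton number. The function $\ell$ is the one found by Buchbinder and Ivanov \cite{BI} on the Coulomb branch of $\cN=4$ SYM, that is, for a point-like D3-brane. Thus dissolving the brane averages its potential over the instanton density. A rule replacing traces over D3-brane matrices by such averages was proposed in \cite{ARR} from the static Wess--Zumino terms. Here the averaging is derived, and it applies to the potential rather than to the Lagrangian.

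The four-derivative action gives a test of the proposal of \cite{GKK} that is sensitive to quantum effects in the gauge theory. The quartic dilaton coupling must be fixed by the change in the $a$-anomaly \cite{KS}, and we find that every instanton gives the required value.

Sections \ref{setup} and \ref{slow} collect what we need about the D7-brane action and the geometry of instantons. Section \ref{allorders} treats the metric to all orders. The four-derivative action is derived in section \ref{four} and compared with the anomaly in section \ref{dilaton}. Two appendices contain a vanishing theorem and an integral.

\section{D7-branes in the dual of the Sp($N$) theory}
\label{setup}

We consider vacua in which Sp($N+k$) is broken to Sp($N$), with $k\ll N$. The $N$ undissolved D3-branes produce the background, in which the D7-branes are probes. The induced metric and the Ramond--Ramond potential are
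\be
ds^2=H^{-1/2}dx^\mu dx_\mu+H^{1/2}dX_mdX_m,\qquad
C_{0123}=H^{-1},\qquad H=\frac{L^4}{(X^2+z^2)^2}.
\ee
The indices $\mu$ and $m$ each take four values and are always contracted with flat metrics, the first with signature $(-+++)$. For $z=0$ the geometry is AdS$_5\times S^3$. A non-zero $z$ moves the $N$ branes and their images off the D7-branes.

The gauge field is anti-hermitian, with $D=\partial+[A,\cdot\,]$. We use the inner product $\la u,v\ra=-{\rm Tr}(uv)$, where ${\rm Tr}$ is half the trace in the vector of SO(8). The density of a charge $k$ instanton is then
\be
q=\frac1{16\pi^2}\la F_{mn},F_{mn}\ra,\qquad \int d^4X\,q=k .
\ee
The transverse scalars are odd under a rotation by $\pi$ of the transverse plane, so they can be set to zero. Up to total derivatives, the Yang--Mills and Wess--Zumino terms combine into \cite{GKK}
\be
S=\kappa\int d^4x\,d^4X\left[-\frac H4\la F_{\mu\nu},F^{\mu\nu}\ra
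-\frac12\la F_{\mu m},F^\mu{}_m\ra-\frac1{2H}\la F^+_{mn},F^+_{mn}\ra\right],
\label{YM}
\ee
with $F^+=\frac12(F+*F)$. One instanton carries the charge of one D3-brane of tension $T_3$. With $N$ units of flux on $S^5/Z_2$ we have $L^4=8\pi g_sN\alpha'^2$, and therefore
\be
4\pi^2\kappa=T_3,\qquad T_3L^4=\frac N{\pi^2}.
\label{norm}
\ee

Let $I^c$, $c=1,2,3$, be constant self-dual matrices with $I^cI^d=-\delta^{cd}+\epsilon^{cde}I^e$. Put $P^c=\frac12I^c_{mn}F_{mn}$, so that $\la F^+_{mn},F^+_{mn}\ra=\la P^c,P^c\ra$. Introducing auxiliary fields $B^c$, whose equation of motion is $P^c=HB^c$, we can write $S=S_0+S_H$ with
\begin{align}
S_0&=\kappa\int d^4x\,d^4X\left[-\tfrac12\la F_{\mu m},F^\mu{}_m\ra-\la B^c,P^c\ra\right],
\label{S0}\\
S_H&=\kappa\int d^4x\,d^4X\;H\left[-\tfrac14\la F_{\mu\nu},F^{\mu\nu}\ra+\tfrac12\la B^c,B^c\ra\right].
\label{SH}
\end{align}
Actions in which a multiplier imposes the instanton equation, as in (\ref{S0}), are familiar from work on M5-branes \cite{LM}. To organise the derivative expansion we give $A_m$ weight zero, $\partial_\mu$ and $A_\mu$ weight one, and $B^c$ weight two. Then $S_0$ has weight two and $S_H$ has weight four.

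\section{Slowly varying instantons}
\label{slow}

The material in this section is standard \cite{DHKM,Mac}. Let $\cM$ be the moduli space of smooth charge $k$ solutions of $F^+=0$, framed at infinity. It has real dimension $24k$, and we denote its coordinates by $\phi^i$. The zero modes are
\be
Z_{im}=\partial_iA_m-D_m\Omega_i,\qquad D_mZ_{im}=0,\qquad I^c_{mn}D_mZ_{in}=0 ,
\label{zero}
\ee
where the second equation fixes $\Omega_i$. The equations obtained by varying $B^c$ and $A_\mu$ in $S_0$ are solved by
\be
A_m=A_m(X;\phi(x)),\qquad A_\mu=\Omega_i\,v^i_\mu,\qquad v^i_\mu\equiv\partial_\mu\phi^i .
\label{ansatz}
\ee
Substitution in $S_0$ gives
\be
\cL_2=-\tfrac12\,g_{ij}\,v^i_\mu v^{j\mu},\qquad g_{ij}=\kappa\int d^4X\,\la Z_{im},Z_{jm}\ra .
\label{metric}
\ee
Write $Z(v)=v^iZ_i$. The metric $g$ is hyper-K\"ahler, with complex structures defined by $Z(I^cv)_m=I^c_{mn}Z(v)_n$ and K\"ahler forms $\omega^c(v,w)=g(I^cv,w)$. It equals the metric of the ADHM quotient, which is the classical metric of the Higgs branch. It is also a cone: the vector field $E$ that dilates the instanton obeys $\nabla_vE=v$. The vector fields $R^c=I^cE$ generate the action of SU(2)$_R$.

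The pair $(A_m,\Omega_i)$ is a connection on $\mathbb R^4\times\cM$. Its curvature $\cF$ has components $F_{mn}$, $\cF_{im}=Z_{im}$ and $\cF_{ij}$, which fall off as $|X|^{-4}$, $|X|^{-3}$ and $|X|^{-2}$ respectively. The Bianchi identity reads $D_m\cF_{ij}=D_jZ_{im}-D_iZ_{jm}$. Taking its divergence and using (\ref{zero}) gives
\be
D^2\cF_{ij}=2[Z_{im},Z_{jm}],\qquad D^2\equiv D_mD_m .
\label{Fij}
\ee
A decaying solution of $D^2u=0$ vanishes, since $\la u,u\ra$ is subharmonic. Hence (\ref{Fij}) determines $\cF_{ij}$. It follows that
\be
\cF(I^c\xi,I^c\eta)=\cF(\xi,\eta)\qquad\text{(no sum)}
\label{oneone}
\ee
for all tangent vectors of $\mathbb R^4\times\cM$. For $F_{mn}$ this is anti-self-duality, for $\cF_{im}$ it is the definition of $I^c$ on $\cM$, and for $\cF_{ij}$ it follows from the invariance of the source in (\ref{Fij}).

\section{Non-renormalisation of the metric to all orders}
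\label{allorders}

We first consider the part of the action that is known to all orders, and then allow arbitrary couplings.

\subsection{The symmetrised trace action}
\label{str}

In an orthonormal frame the matrix $\mathbb F=2\pi i\alpha'F$ has blocks
\[
b_{mn}=2\pi i\alpha'H^{-1/2}F_{mn},\qquad
e_{\mu m}=2\pi i\alpha'F_{\mu m},\qquad
c_{\mu\nu}=2\pi i\alpha'H^{1/2}F_{\mu\nu}.
\]
The Lagrangian of \cite{Tse}, together with the Wess--Zumino term, is $-\kappa(2\pi\alpha')^{-2}\,{\rm STr}\,\Lambda$, where
\be
\Lambda=\sqrt{-\det(\eta+\mathbb F)}-1+\tfrac14\,b_{mn}(*b)_{mn}.
\ee
Its quadratic part $\Lambda_2=\frac14c^2+\frac12e^2+\frac12(b^+)^2$ gives (\ref{YM}), and its quartic part is the $F^4$ term examined in \cite{GKK}. Under the symmetrised trace all entries may be treated as commuting.

At $e=c=0$ the identity
\be
\det(1+b)=\big(1-\tfrac14\,b_{mn}(*b)_{mn}\big)^2+b^+_{mn}b^+_{mn}
\ee
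shows that $\Lambda$ is of second order in $b^+$. This is the static result of \cite{Bre,ARR}. The term quadratic in $e$ is
\be
\tfrac12\sqrt{\det(1+b)}\;\big[(1+b)^{-1}\big]_{mn}\,e_{\mu m}e^\mu{}_n .
\label{ee}
\ee
If $b^+=0$, then $b_{mp}b_{pn}=-\sigma\delta_{mn}$ with $\sigma=\frac14b_{mn}b_{mn}$. Hence $\sqrt{\det(1+b)}=1+\sigma$ and $(1+b)^{-1}=(1-b)/(1+\sigma)$, which is the familiar conformal flatness of the open string metric of an instanton \cite{GH}. The two factors of $1+\sigma$ cancel, and (\ref{ee}) reduces to $\frac12e^2$.

Lorentz invariance excludes terms odd in $e$, and terms linear in $c$ that contain no $e$. We conclude that
\be
\text{every term of }\Lambda-\Lambda_2\text{ contains a factor }\;
b^+b^+,\quad b^+ee,\quad eeee,\quad cee\quad\text{or}\quad cc .
\label{ideal}
\ee
Static instantons therefore remain solutions. For slowly varying ones $e$ has weight one, while $c$ and $b^+$ start at weight two. All the terms in (\ref{ideal}) then have weight at least four, and the metric (\ref{metric}) is unchanged at every order in $\alpha'$.

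\subsection{Derivative, curvature and five-form couplings}
\label{general}

Now set $z=0$ and add to the D7-brane action an arbitrary formal series of corrections in $\varepsilon=\alpha'/L^2$. The equation $F^+=0$ is not preserved by field redefinitions, so it cannot be exact in every field basis. The invariant question is whether the family of solutions and its metric survive. We make two assumptions.
\begin{itemize}
\item[(i)] The corrected action is invariant under the SU$(2,2|2)$ symmetry of the background. The transformation laws may be corrected.
\item[(ii)] At each order in $\varepsilon$ the non-zero modes can be eliminated by their equations of motion, and in the resulting action the terms with at most two derivatives have smooth coefficients on $\cM$.
\end{itemize}
We do not derive these from string theory. The first is expected of any supersymmetric string background. The second says that the corrected potential and metric are defined. It imposes no bound on them as an instanton shrinks.

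We claim that \emph{under (i) and (ii) every instanton extends to a solution of the corrected equations to all orders in $\varepsilon$, and the corrected metric equals (\ref{metric}) after a redefinition $\phi\to\phi+O(\varepsilon)$.}

The collective coordinates are the $\phi^i$ and their fermionic partners $\psi$, to which we give weight $\frac12$. The transverse scalars and the other fermions have no normalisable zero modes, because $D^2$ has none. Eliminating fields by their equations of motion preserves symmetries, so the action for $\phi$ and $\psi$ is superconformal.

All left-handed $\psi$ have the same non-zero U(1)$_R$ charge, and the $\phi^i$ are neutral. Fermion mass terms are therefore absent, and the only possible term of weight below two is a potential $V(\phi)$. Its supersymmetry variation $\partial_iV\,\delta\phi^i$ has weight $\frac12$, while the variation of any other term has weight at least $\frac32$. Since the $\delta\phi^i$ span all directions, $dV=0$. Once the non-zero modes have been eliminated this is the only remaining equation for constant $\phi$, so every instanton extends to a solution.

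The terms of weight two now form an $\cN=2$ superconformal sigma model of hypermultiplets. The target space of such a model is hyper-K\"ahler and carries a vector field with $\nabla_vE=v$ \cite{dWKV}. The corrected data $(g_\varepsilon,I^c_\varepsilon,E_\varepsilon)$ are thus a formal deformation of $\cM$ as a hyper-K\"ahler cone. It remains to show that any such deformation is trivial.

\subsection{Rigidity of the instanton moduli space}
\label{rigid}

We prove the following statement, which does not depend on (i) or (ii). \emph{Let $(g_\varepsilon,I^c_\varepsilon,E_\varepsilon)$ be a formal power series of smooth tensors on $\cM$ that starts with $(g,I^c,E)$ and satisfies the equations of a hyper-K\"ahler cone. Then it is the pull-back of $(g,I^c,E)$ by a formal diffeomorphism.}

Rigidity is known for cones with a smooth compact link \cite{LPP}, and for conical symplectic varieties regarded as algebraic varieties \cite{Nam}. See \cite{BFO} for related work on their metrics. In our case the link is not compact, and the deformation is not assumed to extend over the small instanton locus. What replaces compactness is the vanishing of a Dolbeault cohomology group for the complex structure $I^3$,
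\be
H^{0,1}_{\bar\partial}(\cM)=0 ,
\label{H01}
\ee
which holds with no growth condition. It is proved in appendix \ref{appA}.

The equations $\nabla_vE=v$ and $\nabla I^c=0$ imply
\be
\begin{gathered}
[R^c,R^d]=-2\epsilon^{cde}R^e,\qquad [E,R^c]=0,\qquad \omega^c(E,R^d)=\delta^{cd}|E|^2,\\
\Lie_E\,\omega^c=2\omega^c,\qquad \Lie_{R^c}\,\omega^d=-2\epsilon^{cde}\omega^e ,
\end{gathered}
\label{cone}
\ee
for the deformed structure as well as the original one. Suppose that the two agree below order $\varepsilon^n$, and let $\delta$ denote the coefficient of $\varepsilon^n$. We shall remove this coefficient by diffeomorphisms $\exp(\varepsilon^nY)$. The statement then follows by induction on $n$.

We first remove $\delta R^c$ and $\delta E$. By (\ref{cone}), $\delta R$ is a one-cocycle of su(2) with values in vector fields. It integrates to a cocycle of the simply connected group SU(2), and averaging over the group shows that $\delta R^c=[R^c,Y]$ for some $Y$. So we may assume $\delta R^c=0$, and then $\delta E$ commutes with the $R^c$. The flow of $E$ identifies $\cM$ with $\mathbb R_+\times\{|E|=1\}$. The equation $[E,Y]=\delta E$ therefore has a unique solution vanishing on $|E|=1$. By uniqueness it is SU(2) invariant. We may thus assume $\delta E=\delta R^c=0$.

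Next define the one-forms $\theta^c=\frac12\iota_E\,\delta\omega^c$. Since $\delta\omega^c$ is closed, (\ref{cone}) shows that they form an SU(2) triplet with
\be
d\theta^c=\delta\omega^c,\qquad \Lie_E\,\theta^c=2\theta^c,\qquad \theta^c(E)=0,\qquad
\theta^c(R^d)=\tfrac12\delta^{cd}\,\delta|E|^2 .
\label{theta}
\ee
For any triplet write $\theta^+=\theta^1+i\theta^2$. The form $\omega^+$ has type $(2,0)$ for $I^3$, that is, $\omega^+(I^3v,w)=i\omega^+(v,w)$. Vary this equation and take $v,w$ of type $(0,1)$. The term containing $\delta I^3$ drops out, and we find $\delta\omega^+(v,w)=0$. The $(0,1)$ part of $\theta^+$ is therefore $\bar\partial$-closed. By (\ref{H01}),
\be
(\theta^+)^{0,1}=\bar\partial f
\ee
for a smooth complex function $f$. The vector field $R^3$ generates a holomorphic circle action, and $\Lie_{R^3}\theta^+=2i\theta^+$. Projecting on a Fourier mode, we can arrange that $R^3f=2if$.

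The vector fields $R^+$ and $E+iR^3$ have type $(0,1)$. Using (\ref{theta}) we obtain
\be
R^+f=\theta^+(R^+)=0,\qquad (E+iR^3)f=\theta^+(E+iR^3)=0 .
\ee
The second equation gives $Ef=2f$. Since $[R^3,R^+]=2iR^+$, the first says that $f$ is a highest weight vector of spin one. By the Peter--Weyl theorem, applied on each SU(2) orbit, $f=f^1+if^2$ for a triplet of complex functions $f^c$.

The triplet $\eta^c=\theta^c-df^c$ satisfies $d\eta^c=\delta\omega^c$ and
\be
(\eta^1+i\eta^2)\circ I^3=i(\eta^1+i\eta^2).
\label{eta}
\ee
SU(2) rotates the $\eta^c$ and the $I^c$ in the same way, so (\ref{eta}) holds in every oriented orthonormal frame of $\mathbb R^3$. Subtracting its image under $(1,2,3)\to(1,-2,-3)$ gives $\eta^1=\eta^2\circ I^3$, and the cyclic permutations of this equation follow. These equations have real coefficients, so we may replace $\eta^c$ by its real part. They imply
\be
\eta^1\circ I^1=\eta^2\circ I^2=\eta^3\circ I^3\equiv g(Y,\cdot\,).
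\ee
The vector field $Y$ defined in this way obeys $\iota_Y\omega^c=\eta^c$ for all three values of $c$. Hence
\be
\delta\omega^c=\Lie_Y\,\omega^c .
\ee
Moreover $[E,Y]=0$, because $\eta^c$ and $g$ scale in the same way under $E$. The diffeomorphism generated by $Y$ therefore removes $\delta\omega^c$ and keeps $\delta E=0$. The three K\"ahler forms determine the complex structures and the metric, so $\delta I^c=\delta g=0$ as well. This completes the induction, and with it the proof of the claim in section \ref{general}.

\section{Four-derivative terms on the Higgs branch}
\label{four}

We return to the action (\ref{YM}), with $z>0$, and compute the next term in the derivative expansion. An expansion of this kind was developed for non-abelian vortices in \cite{Eto}. For a four-form $\Xi$ on $\cM$ define
\be
\mathcal C[\Xi]=\sum_{(cde)}\Big[\,2\,\Xi(v_\mu,I^cv^\mu,v_\nu,I^cv^\nu)
-\Xi(v_\mu,I^cv^\mu,I^dv_\nu,I^ev^\nu)\Big],
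\ee
where the sum runs over the three cyclic permutations of $(123)$. On a hyper-K\"ahler manifold let $d_0=d$, and let $d_c=i(\partial-\bar\partial)$ for the complex structure $I^c$. In terms of a frame $e_A$ and its dual, $d_c=e^A\wedge\nabla_{I^ce_A}$. We shall show that
\be
\cL_4=\frac1{24}\,\mathcal C\big[\,d_0d_1d_2d_3\,\cK\,\big],
\label{L4}
\ee
with $\cK$ given by (\ref{K}).

\subsection{Eliminating the non-zero modes}

The non-zero modes are $A_\mu$, $B^c$ and the deformations $\delta A_n=I^d_{pn}D_pu^d$, which are orthogonal to the zero modes and to the gauge orbits. At leading order they make $S_0$ stationary. Their corrections therefore do not contribute to $S_0$ at weight four, and $\cL_4$ is obtained by evaluating $S_H$ on the leading solution.

We already have (\ref{ansatz}), so only $B^c$ is missing. The variation of $S_0$ along $\delta A_n=I^d_{pn}D_pu^d$ gives
\be
I^d_{pn}D_p\big(D^\mu F_{\mu n}+I^c_{mn}D_mB^c\big)=0 .
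\ee
Since $P^c=0$, the second term is $D^2B^d$. In the first we commute the derivatives and use (\ref{zero}), with $F_{\mu n}=Z(v_\mu)_n$. The result is
\be
D^2B^d=I^d_{pn}[F^\mu{}_p,F_{\mu n}]=[Z(v^\mu)_p,Z(I^dv_\mu)_p].
\ee
Comparison with (\ref{Fij}) shows that both fields appearing in $S_H$ are components of $\cF$:
\be
F_{\mu\nu}=\cF(v_\mu,v_\nu),\qquad B^c=\tfrac12\,\cF(v_\mu,I^cv^\mu).
\label{FB}
\ee

The combination in (\ref{SH}) depends only on the characteristic form $\Theta=\la\cF\wedge\cF\ra$. To see this, put $G^c_{\mu\nu}=\cF(v_\mu,I^cv_\nu)$. By (\ref{oneone}) it is symmetric in $\mu\nu$, and its trace is $2B^c$. Define, with no sum on $c$,
\[
U=\la F_{\mu\nu},F^{\mu\nu}\ra,\qquad Q_c=4\la B^c,B^c\ra,\qquad J_c=\la G^c_{\mu\nu},G^{c\,\mu\nu}\ra .
\]
The components of $\Theta$ are
\[
\Theta_{ijkl}=2\big(\la\cF_{ij},\cF_{kl}\ra-\la\cF_{ik},\cF_{jl}\ra+\la\cF_{il},\cF_{jk}\ra\big).
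\]
Using (\ref{oneone}) and the quaternion algebra we find, for cyclic $(cde)$,
\begin{align}
\Theta(v_\mu,I^cv^\mu,v_\nu,I^cv^\nu)&=2(Q_c-U-J_c),\\
\Theta(v_\mu,I^cv^\mu,I^dv_\nu,I^ev^\nu)&=-2(Q_c+J_d+J_e).
\end{align}
The $J_c$ cancel in $\mathcal C[\Theta]=6\sum_cQ_c-12U$, which is $48$ times the bracket in (\ref{SH}). Writing $\Theta_p$ for the part of $\Theta$ with $p$ legs along $\cM$, we have
\be
\cL_4=\frac\kappa{48}\;\mathcal C\Big[\int d^4X\,H\,\Theta_4\Big].
\label{L4theta}
\ee

\subsection{Reduction to a potential}

Equation (\ref{L4theta}) still involves the Green's function of $D^2$, through (\ref{Fij}). We now eliminate it. The use of $d_0d_1d_2d_3$ for characteristic forms on hyper-K\"ahler manifolds is due to Gerasimov and Kotov \cite{GK}. The identity we need has a short direct proof.

The form $\Theta$ is closed, and by (\ref{oneone}) it has type $(2,2)$ for each $I^c$. Hence $d_a\Theta=0$ on $\mathbb R^4\times\cM$ for $a=0,1,2,3$. Splitting $d_a=d^X_a+d^\cM_a$ gives
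\be
d^\cM_a\Theta_p=-d^X_a\Theta_{p+1},\qquad p=0,1,2,3 .
\ee
The $d^X_a$ anticommute with each other and with the $d^\cM_b$. Using this relation four times we obtain
\be
d^\cM_0d^\cM_1d^\cM_2d^\cM_3\,\Theta_0=d^X_0d^X_1d^X_2d^X_3\,\Theta_4 .
\ee
On the left, anti-self-duality gives $\Theta_0=-8\pi^2q\,d^4X$. On the right, replacing $\partial_m$ by a vector $p_m$ turns the operator into $-p\wedge I^1p\wedge I^2p\wedge I^3p=-|p|^4d^4X$. With $\Box=\partial_m\partial_m$, and dropping the label $\cM$, we arrive at
\be
\Box^2\,\Theta_4=8\pi^2\,d_0d_1d_2d_3\,q .
\label{descent}
\ee

To use this in (\ref{L4theta}) we need a smooth function $h$ with $\Box^2h=H$. On functions of $s=X^2$ one has $\Box u=4(su)''$. Integrating with regularity at $s=0$ gives in turn
\be
\Box h=-\frac{L^4}{4s}\log\Big(1+\frac s{z^2}\Big),\qquad
(sh)'=\frac{L^4}{16}\,{\rm Li}_2\Big(-\frac s{z^2}\Big),\qquad
h=\frac{L^4}{16}\,\ell\Big(-\frac s{z^2}\Big).
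\ee
We multiply (\ref{descent}) by $h$, cut off smoothly between $|X|=r$ and $2r$, and integrate by parts. Since $h=O(\log^2|X|)$ and $\Theta_4=O(|X|^{-4})$, the terms with derivatives of the cutoff are $O(r^{-4}\log^2r)$. The right-hand side converges because $q$ and its $\phi$-derivatives are $O(|X|^{-8})$. In the limit $r\to\infty$, using (\ref{norm}),
\be
\kappa\int d^4X\,H\,\Theta_4=2\,d_0d_1d_2d_3\Big(T_3\int d^4X\,h\,q\Big)=2\,d_0d_1d_2d_3\,\cK .
\ee
Together with (\ref{L4theta}) this proves (\ref{L4}).

\subsection{ADHM data and the conformal limit}

The ADHM data are the expectation values of the hypermultiplets. They consist of $2k\times2k$ matrices $y_m$, from the anti-symmetric hypermultiplet, and $8\times2k$ matrices $w_{\dot\alpha}$, from the fundamentals. Osborn's formula \cite{Osb,DHKM} gives the density as
\be
q=-\frac1{32\pi^2}\,\Box^2\log\det W,\qquad
W(X)=(X_m-y_m)(X_m-y_m)+\tfrac12\bar w^{\dot\alpha}w_{\dot\alpha}.
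\ee
Dividing $W$ by $X^2+z^2$ changes $\cK$ by a constant and makes the logarithm $O(|X|^{-1})$. We can then move $\Box^2$ back onto $h$. Up to a constant,
\be
\cK=-\frac N{32\pi^4}\int\frac{d^4X}{(X^2+z^2)^2}\;\log\det\frac{W(X)}{X^2+z^2}.
\label{KADHM}
\ee
This expresses the strong coupling action directly in the variables of the gauge theory.

For large $t$ we have $\ell(-t)=-\frac12\log^2(t/{\rm e})+{\rm const}+O(t^{-1}\log t)$. As $z\to0$, up to a constant and terms that vanish in the limit,
\be
\cK=-\frac N{32\pi^2}\int d^4X\;q\,\log^2\frac{X^2}{{\rm e}z^2}.
\label{Kconf}
\ee
For one instanton of size $\rho$ at position $y$ the integral is evaluated in appendix \ref{appB}:
\be
\cK_{k=1}=\frac N{16\pi^2}\left[\ell\Big(\frac{y^2}{y^2+\rho^2}\Big)
-\frac12\log^2\frac{y^2+\rho^2}{{\rm e}z^2}\right].
\label{K1}
\ee

The remaining dependence on $z$ has a simple meaning. From (\ref{SH}) and (\ref{norm}), the part of $\cL_4$ that diverges as $z\to0$ is
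\be
\frac N{2\pi^2}\,\log\frac1z\;\Big[-\tfrac14\la F_{\mu\nu},F^{\mu\nu}\ra+\tfrac12\la B^c,B^c\ra\Big]_{X=0}.
\label{log}
\ee
The Sp($N$) theory contains $N$ light hypermultiplets in the vector of SO(8), with mass proportional to $z$. They couple to the composite SO(8) vector multiplet (\ref{FB}) evaluated at $X=0$. At one loop they shift its coupling $8\pi^2/g_f^2$ by $2N\log(1/z)$. The coefficient of $-\frac14\la F,F\ra$ is $2/g_f^2$, so this reproduces (\ref{log}) and confirms the normalisation (\ref{norm}).

\section{The dilaton and the $a$-anomaly}
\label{dilaton}

At $z=0$ conformal symmetry is broken only by the instanton. The dilaton $\tau(x)$ rescales it by ${\rm e}^{-\tau}$, so that $v_\mu=-E\,\partial_\mu\tau$. Anomaly matching \cite{KS} requires the on-shell coupling
\be
\cL_4=\frac{a_{\rm UV}-a_{\rm IR}}{8\pi^2}\,(\partial\tau)^4 ,
\label{KS}
\ee
in the normalisation $a=1/360$ for a real scalar. For a D3-brane on the Coulomb branch this relation is well known, see \cite{Elv}. We now verify it on the Higgs branch.

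\subsection{The coupling at leading order}

The zero modes for dilatations and SU(2)$_R$ rotations are
\be
Z(E)_m=-X_nF_{nm},\qquad Z(I^cE)_m=-(I^cX)_nF_{nm}.
\ee
An instanton obeys $D^2F_{mn}=2[F_{mp},F_{np}]$. When $D^2$ acts on $F(X,I^cX)$, the terms in which it differentiates the explicit factors of $X$ vanish, by $D_mF_{mn}=0$, $P^c=0$ and the Bianchi identity. So $F(X,I^cX)$ is a decaying solution of (\ref{Fij}) and equals $\cF(E,I^cE)$. Equation (\ref{FB}) becomes
\be
F_{\mu\nu}=0,\qquad B^c=\tfrac12(\partial\tau)^2\,F(X,I^cX).
\label{Bdil}
\ee
This vanishes at $X=0$, so the divergence (\ref{log}) is absent and we can set $z=0$.

The vectors $X$ and $I^cX$ form an orthogonal basis, and anti-self-duality gives $\la F_{mp},F_{np}\ra=4\pi^2q\,\delta_{mn}$. Hence
\be
\sum_c\la F(X,I^cX),F(X,I^cX)\ra=4\pi^2|X|^4\,q .
\ee
The factor $|X|^4$ cancels against $H$, and the integral in (\ref{SH}) reduces to the instanton number:
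\be
\cL_4=\frac{T_3L^4}8\,(\partial\tau)^4\int d^4X\,q=\frac{kN}{8\pi^2}\,(\partial\tau)^4 .
\label{anom}
\ee
Counting fields in the Sp($N$) theory gives $a=\frac12N^2+\frac12N-\frac1{24}$. Thus $a_{\rm UV}-a_{\rm IR}=kN+O(k^2)$, and (\ref{anom}) agrees with (\ref{KS}) at every point of $\cM$.

Neither this computation nor the proof of (\ref{L4}) used a special property of SO(8). They apply equally to D3-branes at the other constant-coupling seven-brane singularities with a simple gauge group, including $E_6$, $E_7$ and $E_8$. There $T_3L^4=\Delta N/2\pi^2$, where $2\pi/\Delta$ is the angle around the seven-branes, so $N$ is replaced by $\Delta N/2$ in (\ref{K}) and (\ref{anom}). This agrees with the central charge $a=\frac14\Delta N^2+O(N)$ of \cite{AT}.

\subsection{Higher orders in $\alpha'$}

The anomaly does not depend on the 't Hooft coupling. On the other hand the terms (\ref{ideal}) have weight four, and could correct (\ref{anom}). We show that they do not.

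By (\ref{ideal}), the function $\Lambda-\Lambda_2$ and its first derivatives vanish when $b^+=e=c=0$. The Wess--Zumino term cancels in this difference, which is therefore SO(1,7) invariant. It follows that $\Lambda-\Lambda_2$ vanishes to second order on any two-form that is supported on a spacelike four-plane and is anti-self-dual there.

Let $n=X/|X|$ and $\beta_\mu=H^{1/2}|X|\,\partial_\mu\tau$. For the dilaton solution of (\ref{YM}) we have $c=0$ and $e_{\mu m}=\beta_\mu n_pb_{pm}$, up to terms of weight three. Decomposing $b=n\wedge\iota_nb+b_\perp$, we get
\be
\mathbb F=(n+\beta)\wedge\iota_nb+b_\perp .
\ee
All colour components are supported on the same four-plane, spanned by $n+\beta$ and the $I^cn$. Since $n+\beta$ has length $\sqrt{1+\beta^2}$, anti-self-duality in this plane is the condition
\be
P^c=\big(\sqrt{1+\beta^2}-1\big)F(n,I^cn)=\tfrac12H(\partial\tau)^2F(X,I^cX)+O(\beta^4).
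\ee
At weight two this is exactly the equation $P^c=HB^c$, with $B^c$ given by (\ref{Bdil}).

The Yang--Mills solution thus lies on the locus where $\Lambda-\Lambda_2$ vanishes to second order, up to terms of weight three. On this solution the correction to the action has weight at least six. Its first variation has weight at least three, so the induced shift of the non-zero modes also contributes only from weight six. The coupling (\ref{anom}) is therefore exact for the symmetrised trace action.

\section{Conclusions and open problems}

We have extended the holographic derivation of the Higgs branch metric from order $\alpha'^2$ to all orders. The computation for the symmetrised trace action and the rigidity theorem are unconditional. For the complete D7-brane action the conclusion rests on assumptions (i) and (ii). Under these assumptions the persistence of the Higgs branch and of its metric, which was imposed in \cite{GKK} as a constraint on the curvature and five-form couplings, follows from the symmetries of the background. The argument does not determine those couplings individually.

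We have also found the bosonic four-derivative action for all instanton numbers, in the equivalent forms (\ref{K}) and (\ref{KADHM}). It reproduces both the flavour beta function of the infrared theory and the change in the $a$-anomaly.

The potential $\cK$ was computed at leading order in large $N$ and large 't Hooft coupling, and we do not claim that it is protected. It would be interesting to compare (\ref{K1}) with a one-loop computation in the gauge theory, and to find its first $\alpha'$ correction. The form of (\ref{L4}) also suggests that the fermionic terms follow from integrating $\cK$ over the full $\cN=2$ superspace, which we have not checked.

\appendix

\section{A vanishing theorem}
\label{appA}

We prove (\ref{H01}) using the following published results.
\begin{itemize}
\item[(a)] With the complex structure $I^3$, $\cM$ is the moduli space of holomorphic SO$(8,\mathbb C)$ bundles on $\mathbb P^2$ framed along a line \cite{Don}. It is a smooth dense open subset of an affine variety, the Uhlenbeck space, whose strata are $\cM_{k-j}\times{\rm Sym}^j\mathbb C^2$ for $0\le j\le k$ \cite{BFG}. The form $\omega^+$ is the algebraic symplectic form of the ADHM quotient.
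\item[(b)] On a normal variety whose singular locus has codimension greater than $p+1$, every regular $p$-form on the smooth locus extends to any resolution \cite{Fle}.
\item[(c)] If the smooth locus of a normal variety carries a symplectic form that extends to a resolution, then the singularities are rational Gorenstein \cite{Bea}. In particular the variety is Cohen--Macaulay.
\item[(d)] If $\mathcal U$ is a Cohen--Macaulay complex space and $\Sigma$ is a closed analytic subset of codimension at least $p+2$, then $H^p(\mathcal U,\cO)\to H^p(\mathcal U\setminus\Sigma,\cO)$ is an isomorphism \cite{Sch}.
\end{itemize}
Let $\mathcal U$ be the normalisation of the Uhlenbeck space. It is affine and contains $\cM$ as an open subset. Since $\dim_{\mathbb C}\cM_k=12k$, the $j$-th stratum in (a) has codimension $10j$. So $\Sigma=\mathcal U\setminus\cM$ has codimension $10$.

By Hartogs' theorem $\omega^+$ extends to the whole smooth locus of $\mathcal U$. It remains non-degenerate, because the zeros of its top power would form a divisor contained in $\Sigma$. By (b) and (c), $\mathcal U$ is Cohen--Macaulay. Then (d) gives $H^1(\cM,\cO)=H^1(\mathcal U,\cO)$ in the analytic topology. The latter group vanishes because an affine variety is Stein. The Dolbeault isomorphism now gives (\ref{H01}).

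\section{The one-instanton integral}
\label{appB}

For $k=1$ the density is $q=6\rho^4/\big(\pi^2((X-y)^2+\rho^2)^4\big)$. Put $s=y^2+\rho^2$ and $t=y^2/s$. For $-2<\nu<0$ a Feynman parameter gives
\begin{align}
\int d^4X\,q\,(X^2)^\nu
&=\rho^4s^{\nu-2}\,\frac{\Gamma(2-\nu)}{\Gamma(-\nu)}\int_0^1du\;u^{1+\nu}(1-u)^{-\nu-1}(1-tu)^{\nu-2}\nonumber\\
&=s^\nu\,\Gamma(2+\nu)\Gamma(2-\nu)\;{}_2F_1(\nu,-\nu;2;t).
\end{align}
In the second line we used ${}_2F_1(2-\nu,2+\nu;2;t)=(1-t)^{-2}{}_2F_1(\nu,-\nu;2;t)$. The result extends analytically to $|\nu|<2$. The hypergeometric series gives
\be
{}_2F_1(\nu,-\nu;2;t)=1-\nu^2\sum_{j\ge1}\frac{t^j}{j^2(j+1)}+O(\nu^4)=1-\nu^2\ell(t)+O(\nu^4).
\ee
Multiplying by $({\rm e}z^2)^{-\nu}$ and differentiating twice at $\nu=0$, we find
\be
\int d^4X\,q\,\log^2\frac{X^2}{{\rm e}z^2}=\log^2\frac s{{\rm e}z^2}-2\ell(t)+{\rm const}.
\ee
Substitution in (\ref{Kconf}) gives (\ref{K1}).

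\begin{thebibliography}{99}

\bibitem{Mal} J.~M.~Maldacena, hep-th/9711200; S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, hep-th/9802109; E.~Witten, hep-th/9802150.

\bibitem{WD} E.~Witten, ``Small instantons in string theory'', hep-th/9511030; M.~R.~Douglas, ``Branes within branes'', hep-th/9512077.

\bibitem{FS} A.~Fayyazuddin and M.~Spalinski, hep-th/9805096; O.~Aharony, A.~Fayyazuddin and J.~M.~Maldacena, hep-th/9806159.

\bibitem{GKK} Z.~Guralnik, S.~Kovacs and B.~Kulik, ``Holography and the Higgs branch of $\cN=2$ SYM theories'', hep-th/0405127; see also hep-th/0501154.

\bibitem{APS} P.~C.~Argyres, M.~R.~Plesser and N.~Seiberg, ``The moduli space of $N=2$ SUSY QCD and duality in $N=1$ SUSY QCD'', hep-th/9603042.

\bibitem{Gur} Z.~Guralnik, ``Strong coupling dynamics of the Higgs branch: rolling a Higgs by collapsing an instanton'', hep-th/0412074.

\bibitem{EGG} J.~Erdmenger, J.~Grosse and Z.~Guralnik, ``Spectral flow on the Higgs branch and AdS/CFT duality'', hep-th/0502224.

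\bibitem{ARR} D.~Are\'an, A.~V.~Ramallo and D.~Rodr\'\i guez-G\'omez, ``Holographic flavor on the Higgs branch'', hep-th/0703094.

\bibitem{Tse} A.~A.~Tseytlin, ``On non-abelian generalisation of the Born--Infeld action in string theory'', hep-th/9701125.

\bibitem{Bre} D.~Brecher, ``BPS states of the non-abelian Born--Infeld action'', hep-th/9804180.

\bibitem{BI} I.~L.~Buchbinder and E.~A.~Ivanov, ``Complete $\cN=4$ structure of low-energy effective action in $\cN=4$ super Yang--Mills theories'', hep-th/0111062.

\bibitem{KS} Z.~Komargodski and A.~Schwimmer, ``On renormalization group flows in four dimensions'', arXiv:1107.3987.

\bibitem{LM} N.~Lambert and R.~Mouland, ``Non-Lorentzian RG flows and supersymmetry'', arXiv:1904.05071.

\bibitem{DHKM} N.~Dorey, T.~J.~Hollowood, V.~V.~Khoze and M.~P.~Mattis, ``The calculus of many instantons'', hep-th/0206063.

\bibitem{Mac} A.~Maciocia, ``Metrics on the moduli spaces of instantons over Euclidean 4-space'', Commun.\ Math.\ Phys.\ {\bf 135} (1991) 467.

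\bibitem{GH} G.~W.~Gibbons and K.~Hashimoto, ``Non-linear electrodynamics in curved backgrounds'', hep-th/0007019.

\bibitem{dWKV} B.~de~Wit, B.~Kleijn and S.~Vandoren, ``Superconformal hypermultiplets'', hep-th/9909228.

\bibitem{LPP} C.~LeBrun, ``A rigidity theorem for quaternionic-K\"ahler manifolds'', Proc.\ Amer.\ Math.\ Soc.\ {\bf 103} (1988) 1205; H.~Pedersen and Y.~S.~Poon, ``A note on rigidity of 3-Sasakian manifolds'', Proc.\ Amer.\ Math.\ Soc.\ {\bf 127} (1999) 3027.

\bibitem{Nam} Y.~Namikawa, ``A finiteness theorem on symplectic singularities'', Compositio Math.\ {\bf 152} (2016) 1225.

\bibitem{BFO} R.~Bielawski and L.~Foscolo, ``Deformations of hyperk\"ahler cones'', arXiv:2012.14895; Y.~Odaka, ``Symplectic singularity as hyperK\"ahler cone'', arXiv:2610.35510.

\bibitem{Eto} M.~Eto, T.~Fujimori, M.~Nitta, K.~Ohashi and N.~Sakai, ``Higher derivative corrections to non-abelian vortex effective theory'', arXiv:1204.0773.

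\bibitem{GK} A.~Gerasimov and A.~Kotov, ``Transgression on hyperk\"ahler manifolds and generalized higher torsion forms'', math/0012248; ``Harmonic twistor formalism and transgression on hyperk\"ahler manifolds'', math/0012249.

\bibitem{Osb} H.~Osborn, ``Semiclassical functional integrals for self-dual gauge fields'', Ann.\ Phys.\ {\bf 135} (1981) 373.

\bibitem{Elv} H.~Elvang, D.~Z.~Freedman, L.-Y.~Hung, M.~Kiermaier, R.~C.~Myers and S.~Theisen, ``On renormalization group flows and the $a$-theorem in 6d'', arXiv:1205.3994.

\bibitem{AT} O.~Aharony and Y.~Tachikawa, ``A holographic computation of the central charges of $d=4$, $\cN=2$ SCFTs'', arXiv:0711.4532.

\bibitem{Don} S.~K.~Donaldson, ``Instantons and geometric invariant theory'', Commun.\ Math.\ Phys.\ {\bf 93} (1984) 453.

\bibitem{BFG} A.~Braverman, M.~Finkelberg and D.~Gaitsgory, ``Uhlenbeck spaces via affine Lie algebras'', math/0301176.

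\bibitem{Fle} H.~Flenner, ``Extendability of differential forms on non-isolated singularities'', Invent.\ Math.\ {\bf 94} (1988) 317.

\bibitem{Bea} A.~Beauville, ``Symplectic singularities'', math/9903070, Proposition 1.3.

\bibitem{Sch} G.~Scheja, ``Fortsetzungss\"atze der komplex-analytischen Cohomologie und ihre algebraische Charakterisierung'', Math.\ Ann.\ {\bf 157} (1964) 75.

\end{thebibliography}
\end{document}
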